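\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sound Barrier for Three-Dimensional Steady Flows]
{The Sound Barrier for Shock-Free Steady Flows past Three-Dimensional Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no three-dimensional body of positive volume admits a shock-free steady potential flow when the subsonic free-stream Mach number $M_\infty$ is close to one. More precisely, if the body lies in a ball of radius $\ell$ and the velocity is continuous outside this ball, then its cross-sections normal to the stream have area at most $C(1-M_\infty)\ell^2$, where $C$ depends only on the adiabatic exponent. No symmetry, convexity, or smoothness of the body is assumed, and nothing is assumed about the sonic surface. Hence the discontinuities of any weak solution reach a distance at least of order $(1-M_\infty)^{-1/2}$ from the body. The proof shows first that continuity confines the supersonic region to a slab, and then that such a flow cannot divert much mass. The inequality also holds for smooth full Euler flows, and it is optimal up to a logarithm. For subsonic-sonic flows, we determine the exact order of the largest cross-section.
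\end{abstract}

\keywords{Transonic flow, shock-free flow, three-dimensional, steady Euler equations, subsonic-sonic flow, critical Mach number}
\subjclass[2020]{76H05, 35M30, 35Q31, 76G25, 35B45}
\maketitle

\section{Introduction}

A polytropic gas in steady motion in $\R^3$ obeys the full Euler equations
\begin{equation}\label{euler}
\dv(\rho u)=0,\qquad \dv(\rho u\otimes u+pI)=0,\qquad \dv(\rho uB)=0 .
\end{equation}
Here $\rho$, $u$, and $p$ are the density, velocity, and pressure, $q=|u|$ is the speed, $\gamma>1$ is the adiabatic exponent, and $B=\frac{q^2}{2}+\frac{\gamma p}{(\gamma-1)\rho}$ is the Bernoulli function. We write $S=p\rho^{-\gamma}$ for the entropy function, $c=\sqrt{\gamma p/\rho}$ for the sound speed, and $M=q/c$ for the Mach number.

For irrotational flow with constant $B$ and $S$, choose units in which the speed and density at the sonic state are $1$. One obtains the potential flow equations
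\begin{equation}\label{pot}
\curl u=0,\qquad \dv F(u)=0,\qquad F(u):=\rho(|u|)u,
\end{equation}
with
\[
\rho(q)=\Big(\frac{\gamma+1}{2}-\frac{\gamma-1}{2}q^2\Big)^{\frac1{\gamma-1}},
\qquad 0\le q\le q_{\max}:=\sqrt{\frac{\gamma+1}{\gamma-1}} .
\]
They are elliptic for $q<1$ and hyperbolic for $q>1$. The mass flux density $j(q):=q\rho(q)$ attains its maximum, $1$, only at $q=1$. We consider flows past a bounded body $D$ which tend at infinity to $u_\infty=q_\infty e_1$, with Mach number $M_\infty\in(0,1)$.

Below a critical value of $M_\infty$, a smooth body carries a smooth subsonic flow. This is due to Shiffman \cite{Sh} and Bers \cite{Be1} in the plane, and to Finn--Gilbarg \cite{FG} and Dong--Ou \cite{DO} in space. Compensated compactness extends the family to a subsonic-sonic weak solution at the critical value; see Chen--Dafermos--Slemrod--Wang \cite{CDSW}, Huang--Wang--Wang \cite{HWW}, and, for \eqref{euler} in any dimension, Chen--Huang--Wang \cite{CHW}. The bodies with the highest critical Mach number were studied by Gilbarg--Shiffman \cite{GS}.

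Whether the flow can remain free of shocks beyond the critical value is the subject of the transonic controversy; see \cite{Be2,Ch}. In the plane, Nikolskii--Taganov \cite{NT} excluded smooth flows whose supersonic region rests on a straight piece of the profile. Morawetz \cite{Mo1} proved that a smooth transonic flow is destroyed by arbitrarily small changes of the profile. Planar weak solutions with shocks were approached by compensated compactness in \cite{Mo2,CSW}. On the other hand, shock-free airfoils, wings, and bodies of revolution have been computed well above the critical Mach number \cite{BGK,SYFS,Bu}. Morawetz's theorem says that such shapes are exceptional, but it does not limit the Mach number which they can reach.

The arguments of \cite{NT,Mo1}, like the study of sonic curves by Wang--Xin \cite{WX}, rely on the stream function and on characteristic curves or the hodograph transformation. These tools are lost in three dimensions, and we know of no earlier theorem that excludes shock-free flow past a prescribed smooth three-dimensional body. In this paper we exclude it for every body when $M_\infty$ is close to $1$. Let
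\[
A(D):=\esssup_{t\in\R}\ \big|\{y\in\R^2:(t,y)\in D\}\big|
\]
be the largest cross-sectional area normal to the stream. Our main result, Theorem \ref{main}, states that if $D$ lies in a ball of radius $\ell$ and the velocity is continuous outside this ball, then
\begin{equation}\label{barrier}
A(D)\le C(1-M_\infty)\,\ell^2,\qquad C=C(\gamma).
\end{equation}
For a body of unit length and thickness $\delta$, \eqref{barrier} bounds from below the similarity parameter $(1-M_\infty^2)/\delta^2$ of formal slender-body theory \cite{CC,Bu}. No smallness of the disturbance is assumed here.

The proof rests on two observations. First, the supersonic region of a continuous flow cannot extend far upstream or downstream. We see this by comparing the mass flux of the potential with that of its envelope by cones of nearly sonic slope. Second, once the supersonic region lies in a slab, the equation need not be solved there. Conservation of mass and the inequality $j\le1$ make the slab a small defect on large scales, and the monotonicity of $F$ in the subsonic-sonic range, which underlies \cite{HWW,CHW}, yields an energy estimate across it. Envelopes of this kind come from the theory of viscosity solutions \cite{Je}. The induction from large to small scales follows the pattern of Avellaneda--Lin \cite{AL}.

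Section 2 contains the mass flux estimate for flows that are subsonic-sonic outside a slab. In Section 3, we confine the supersonic region and prove \eqref{barrier}, for \eqref{pot} and for smooth solutions of \eqref{euler}. In Section 4, we show that the largest cross-section allowed by subsonic-sonic flow has the exact order $(1-M_\infty)\ell^2/\log\frac{e}{1-M_\infty}$. Thus no shock-free design can improve on the best subcritical one by more than a logarithmic factor.

\section{Mass Flux Estimate for Flows That Are Subsonic-Sonic outside a Slab}

We write $x=(x_1,y)$ and $u=(u_1,u_\perp)$, and let $\cB_r$ be the open ball of radius $r$ about the origin. Unless stated otherwise, $C$ denotes constants depending only on $\gamma$. Set
\[
\kappa:=1-q_\infty .
\]
Since $1-M^2=\frac{(\gamma+1)(1-q^2)}{2c^2}$, the numbers $\kappa$ and $1-M_\infty$ are comparable. Since $j'=\rho(1-M^2)$, the function $j'(q)$ is comparable to $1-q$ on $[0,1]$.

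\begin{lemma}\label{alg}
Let $\frac12\le q_\infty<1$, $|u|\le q_{\max}$, and $w=u_1-q_\infty$. Then
\begin{gather}
C^{-1}|u-e_1|^2\le 1-F_1(u)\le C|u-e_1|^2,\qquad |F_\perp(u)-u_\perp|\le C|u-e_1|^2,\label{a1}\\
|F_1(u)-j(q_\infty)-j'(q_\infty)w|\le C|u-u_\infty|^2 .\label{a2}
\end{gather}
The map $F$ is strictly monotone on the closed unit ball, and for $|u|\le1$,
\begin{equation}\label{a3}
(F(u)-F(u_\infty))\cdot(u-u_\infty)\ge C^{-1}\big(\kappa w^2+|w|^3+|u_\perp|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $1-F_1$ is positive except at $e_1$, where it has a nondegenerate zero minimum. Also $F_\perp-u_\perp=(\rho-1)u_\perp$. This gives \eqref{a1}, and \eqref{a2} is Taylor's formula. If $u$ and $\tilde u$ have lengths $q$ and $\tilde q$ and form the angle $\alpha$, then
\[
(F(u)-F(\tilde u))\cdot(u-\tilde u)=(j(q)-j(\tilde q))(q-\tilde q)+(\tilde qj(q)+qj(\tilde q))(1-\cos\alpha),
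\]
which gives the monotonicity. For $\tilde u=u_\infty$, the first term is at least $C^{-1}(q-q_\infty)^2(\kappa+|q-q_\infty|)$, and the second is at least $j(q_\infty)(q-u_1)$. Since $|u_\perp|^2\le 2(q-u_1)\le4$ and $|w|\le|q-q_\infty|+(q-u_1)$, \eqref{a3} follows.
\end{proof}

Let $m$ be a vector field on $\R^3$, and let $\vp$ be a Lipschitz function on $\{|x|\ge\frac12\}$ with $|\nabla\vp|\le q_{\max}$. We impose the following conditions:

\medskip
(A.1). $\dv m=0$ in $\mathcal D'(\R^3)$, $|m|\le1$ a.e., and $m=F(\nabla\vp)$ a.e. in $\{|x|>\frac12\}$;

\smallskip
(A.2). $\phi:=\vp-q_\infty x_1$ satisfies $|\phi|\le1$, and $\nabla\phi\to0$ as $|x|\to\infty$;

\smallskip
(A.3). $|\nabla\vp|\le1$ a.e. in $\{|x_1|>1\}$.

\medskip\noindent
The flow may be supersonic and discontinuous anywhere in the slab $\{|x_1|\le 1\}$.

\begin{theorem}[Mass flux estimate]\label{flux}
There are $\kappa_0\in(0,\frac12]$ and $r_0\ge4$, depending only on $\gamma$, such that {\rm(A.1)--(A.3)} and $\kappa\le\kappa_0$ imply
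\begin{gather}
\int_{|y|<2\kappa^{-1/2}}(1-m_1)(x_1,y)\,dy\le C\kappa\qquad\text{for a.e. }|x_1|<r_0,\label{f1}\\
\int_{r_0/4<|x_1|<r_0}\int_{|y|<2\kappa^{-1/2}}(1-m_1)^{3/2}\,dy\,dx_1\le C\kappa^2.\label{f2}
\end{gather}
\end{theorem}

\begin{proof}
The proof has six steps.

\medskip
{\it Step 1. Stretched variables.}
Extend $\phi$ into $\cB_{1/2}$ as an $H^1_{loc}$ function with $|\phi|\le1$ and
\[
\int_{\cB_{1/2}}|\nabla\phi|^2\le C\int_{\cB_1\setminus\cB_{1/2}}|\nabla\phi|^2 .
\]
From now on, derivatives and integrals are taken in $X=(s,Y):=(x_1,\kappa^{1/2}y)$. Define
\begin{gather*}
\Phi=\frac\phi\kappa,\qquad (W,V)=(\partial_s\Phi,\nabla_Y\Phi),\qquad
G=\frac{m_1-j(q_\infty)}{\kappa^2},\qquad J=\frac{m_\perp}{\kappa^{3/2}},\qquad Z=J-V,\\
f=\frac{1-m_1}{\kappa^2}=f_\infty-G\ge0,\qquad a=\frac{j'(q_\infty)}{\kappa},\qquad E=W^2+|W|^3+|V|^2 .
\end{gather*}
The constants $a$ and $f_\infty$ lie in $[C^{-1},C]$, and
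\begin{equation}\label{mass}
\partial_sG+\dv_YJ=0\qquad\text{in }\mathcal D'(\R^3).
\end{equation}
For $|s|>1$, we have $\kappa^{3/2}|V|\le1$, and hence $\kappa|V|^2\le|V|^{4/3}$. Lemma \ref{alg} then gives, for $|s|>1$,
\begin{equation}\label{sub}
\begin{gathered}
W\le1,\qquad GW+J\cdot V\ge C^{-1}E,\qquad |G-aW|\le CE,\\
|G|\le C(E^{1/2}+E^{2/3}),\qquad |J|\le CE^{1/2}.
\end{gathered}
\end{equation}

Let $H$ be the image of $\cB_{1/2}$ in the new variables, so that $|H|\le\kappa$. Outside $H$, \eqref{a1} gives $W^2+\kappa|V|^2\le C(1+f)$ and $|Z|\le C\kappa^{1/2}f$. By the choice of the extension, every set $\Sigma$ containing the image of $\cB_1$ satisfies
\begin{equation}\label{ext}
\int_\Sigma(W^2+\kappa|V|^2)\le C\int_\Sigma(1+f).
\end{equation}
Moreover, $|m|\le1$ implies $\kappa|J|^2\le2f$. Therefore, by the Cauchy--Schwarz inequality,
\begin{equation}\label{hole}
\int_H|Z|\le C\Big(\int_\Sigma(1+f)\Big)^{1/2}.
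\end{equation}

Let $\tau\le\frac14$ be the reciprocal of an integer, to be fixed in Step 6. In Steps 1--5, the constants $C$ do not depend on $\tau$. For $Q_r=(-r,r)^3$ and $r\ge1/\tau$, set
\begin{gather*}
\cE(r)=r^{-3}\int_{Q_r}\big(W^2+|G-aW|\big)+r^{-3}\int_{Q_r\cap\{|s|>\tau r\}}E,\\
\Theta(r)=r^{-4}\min_{k\in\R}\int_{Q_r}|\Phi-k|,\qquad \sigma(r)=\max\{r^{-1},\kappa^2\}.
\end{gather*}
If $\cE(r)\le1$, then $\int_{Q_r}f\le Cr^3$, and \eqref{hole} with $\Sigma=Q_r$ yields
\begin{equation}\label{Z}
r^{-3}\int_{Q_r}|Z|\le C(\kappa^{1/2}+r^{-3/2})\le C\sigma(r)^{1/4}.
\end{equation}

\medskip
{\it Step 2. Bounds near the slab.}
In Steps 2--4, we fix $r$, assume that $\sigma:=\sigma(r)$ is small in terms of $\tau$, and assume
\begin{equation}\label{hyp}
\cE(4r)\le\delta\le1,\qquad \vartheta:=\Theta(4r)\le1 .
\end{equation}
We replace $\Phi(X)$ by $r^{-1}\Phi(rX)$ minus a constant, and the other functions by their values at $rX$. Then \eqref{sub} holds for $|s|>\sigma$, and
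\[
\int_{Q_4}\big(W^2+|G-aW|\big)+\int_{Q_4\cap\{|s|>4\tau\}}E\le C\delta,\qquad
\int_{Q_4}|\Phi|\le C\vartheta,\qquad \int_{Q_4}|Z|\le C\sigma^{1/4}.
\]
Apply the Poincar\'e inequality on $Q_4\cap\{s>1\}$, and then integrate $\partial_s\Phi=W$. This gives
\begin{equation}\label{plane}
\esssup_{|s|<4}\int_{(-4,4)^2}\Phi^2\,dY\le C(\delta+\vartheta^2).
\end{equation}
Take $0\le\chi\in C_c^\infty((-4,4)^2)$ equal to $1$ on $(-3,3)^2$. By \eqref{mass},
\[
\frac{d}{ds}\int f\chi\,dY=\int(\Phi\Delta\chi-Z\cdot\nabla\chi)\,dY .
\]
Both $\int f\chi\,dY$ and its derivative are bounded in $L^1(-4,4)$. Hence
\begin{equation}\label{section}
\esssup_{|s|<4}\int_{(-3,3)^2}f\,dY\le C .
\end{equation}
Combining \eqref{ext}, \eqref{plane}, and \eqref{section}, we obtain
\begin{equation}\label{layer}
\int_{Q_3\cap\{|s|<t\}}\big(|G|+|W|+W^2+\Phi^2\big)\le Ct\qquad\text{for }\sigma\le t\le3 .
\end{equation}

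\medskip
{\it Step 3. A rough bound away from the slab.}
Put
\[
t=\sigma^{1/206},\qquad \ve=t^{34},\qquad U=Q_{5/2}\cap\{|s|>t\}.
\]
For small $\sigma$, we have $2\sigma\le t$, $2\ve\le t$, and $3t\le\tau$. Let $0\le\zeta\le1$ be a cutoff function supported in $Q_3\cap\{|s|>t/2\}$, with $\zeta=1$ on $U$ and $|\nabla\zeta|\le C/t$. Set $I=\int\zeta^{12}E<\infty$ and $\tilde\Phi=\zeta^6\Phi$. Testing \eqref{mass} with $\zeta^{12}\Phi$, and using \eqref{sub} and Young's inequality, we find
\[
I\le Ct^{-2}\int_{Q_3}\Phi^2+Ct^{-3}\int\zeta^9|\Phi|^3 .
\]
By the H\"older and Sobolev inequalities and \eqref{plane},
\[
\int\zeta^9|\Phi|^3\le\|\tilde\Phi\|_{L^6}^{3/2}\|\Phi\|_{L^2(Q_3)}^{3/2}\le C(I+t^{-2})^{3/4}.
\]
Thus $I+t^{-2}\le Ct^{-12}$. Since $|G|^{3/2}\le C(1+E)$ on $U$, it follows that
\begin{equation}\label{rough}
\|\tilde\Phi\|_{H^1(\R^3)}\le Ct^{-6},\qquad \|G\|_{L^{3/2}(U)}\le Ct^{-8}.
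\end{equation}

\medskip
{\it Step 4. The energy estimate across the slab.}
We claim that
\begin{equation}\label{onestep}
\cE(r)\le C\big(\tau\delta+\delta^{3/2}+\tau^{-3}\vartheta^2+\sigma^{1/206}\big).
\end{equation}
Let $0\le\eta\le1$ belong to $C_c^\infty(Q_2)$, with $\eta=1$ on $Q_1$ and $\partial_s\eta=0$ for $|s|\le1$, and let $\omega=\eta^3$. Let $\theta(s)\in[0,1]$ vanish for $|s|\le2t$ and equal $1$ for $|s|\ge3t$, with $t|\theta'|+t^2|\theta''|\le C$. A subscript $\ve$ denotes convolution with an even nonnegative mollifier supported in $\{|X|\le\ve\}$.

Test \eqref{mass} with $\omega\theta\Phi$, test its mollification with $\omega(1-\theta)\Phi_\ve$, and add. The result is
\begin{equation}\label{identity}
\int\omega\theta(GW+J\cdot V)+T_1+T_2+T_3=-\int\theta\Phi\,(G\partial_s\omega+J\cdot\nabla_Y\omega),
\end{equation}
where
\begin{gather*}
T_1=\int\omega(1-\theta)G_\ve W_\ve,\qquad
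T_2=\int(1-\theta)\big(\omega J_\ve\cdot V_\ve+\Phi_\ve J_\ve\cdot\nabla_Y\omega\big),\\
T_3=\int\omega\theta'(\Phi G-\Phi_\ve G_\ve).
\end{gather*}
We show that $T_i\ge-Ct$ for $i=1,2,3$.

Split $W=W^o+W^i$, with $W^i=W\mathbf 1_{\{|s|\le\sigma\}}$. Then $W^o\le1$ and $G\le f_\infty$ everywhere. Hence $(f_\infty-G_\ve)(1-W^o_\ve)\ge0$, and so
\[
G_\ve W^o_\ve\ge-C(1+|G_\ve|+|W^o_\ve|).
\]
By \eqref{layer}, the integral of the right side over the support of $\omega(1-\theta)$ is at least $-Ct$. Also by \eqref{layer}, $|W^i_\ve|\le C\ve^{-3}\sigma\le Ct$ on $Q_2$. Thus $T_1\ge-Ct$.

In $T_2$, substitute $V_\ve=J_\ve-Z_\ve$ and use $|\nabla\omega|^2\le C\omega$. The term $\omega|J_\ve|^2$ absorbs the other occurrences of $J_\ve$, and
\[
T_2\ge-C\int_{Q_2\cap\{|s|<3t\}}\big(|Z_\ve|^2+\Phi_\ve^2\big)\ge-C\ve^{-3}\sigma^{1/2}-Ct\ge-Ct .
\]

For $T_3$, let $\psi=\omega\theta'$. Then $T_3=\int_UG\,\big(\psi\tilde\Phi-(\psi\tilde\Phi_\ve)_\ve\big)$. Interpolation between $L^2$ and $L^6$ gives $\|g-g_\ve\|_{L^3}\le C\ve^{1/2}\|g\|_{H^1}$. Apply this to $g=\tilde\Phi$ and to $g=\psi\tilde\Phi_\ve$. By \eqref{rough},
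\[
|T_3|\le Ct^{-8}\cdot\ve^{1/2}t^{-2}t^{-6}=Ct .
\]

On the right side of \eqref{identity}, we use \eqref{sub}, $|\nabla\omega|\le C\eta^2$, and Young's inequality. Since $\partial_s\omega=0$ for $|s|\le1$, we arrive at
\[
\int_{Q_1\cap\{|s|>3t\}}E\le Ct+C\int_{Q_2}\Phi^2+C\int_{Q_2\cap\{|s|>1\}}|\Phi|^3 .
\]
By \eqref{sub} and \eqref{layer}, $\cE(r)$ has an upper bound of the same form. The Sobolev--Poincar\'e inequality bounds the last integral by $C(\delta^{1/2}+\vartheta)^3$. By \eqref{plane}, the part of $\int_{Q_2}\Phi^2$ where $|s|<4\tau$ is at most $C\tau(\delta+\vartheta^2)$. Divide the rest of $Q_2$ into cubes of side $\tau$, and apply the Poincar\'e inequality on each. This bounds the remaining part by $C\tau^2\delta+C\tau^{-3}\vartheta^2$, and proves \eqref{onestep}.

\medskip
{\it Step 5. A linear estimate.}
Return to the variables of Step 1. Equation \eqref{mass} can be written as
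\[
a\,\partial_s^2\Phi+\Delta_Y\Phi=-\dv N,\qquad N=(G-aW,\,Z).
\]
Let $r$ and $\Lambda\ge4r$ be powers of $4$. We claim that
\begin{equation}\label{linear}
\Theta(r)\le C\sum_{r<\mu\le\Lambda}\mu^{-3}\int_{Q_\mu}|N|+C\Lambda^{-4}\int_{Q_\Lambda}|\Phi|,
\end{equation}
where $\mu$ runs over powers of $4$.

Let $N_{4r}$ be the restriction of $N$ to $Q_{4r}$, and let $N_\mu$ be its restriction to $Q_\mu\setminus Q_{\mu/4}$ for $\mu>4r$. Let $\Phi_\mu$ be the Newtonian potential solving the equation with $N_\mu$ in place of $N$. It is the convolution of $N_\mu$ with a kernel homogeneous of degree $-2$ and smooth away from the origin. Hence
\[
\int_{Q_R}|\Phi_\mu|\le CR\|N_\mu\|_{L^1}\quad(R>0),\qquad
\sup_{Q_r}|\nabla\Phi_\mu|\le C\mu^{-3}\|N_\mu\|_{L^1}\quad(\mu>4r).
\]
The function $\Phi-\sum_\mu\Phi_\mu$ solves the homogeneous equation in $Q_\Lambda$. Its gradient on $Q_r$ is therefore at most $C\Lambda^{-4}$ times its norm in $L^1(Q_\Lambda)$. Adding these bounds gives \eqref{linear}.

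\medskip
{\it Step 6. Induction from infinity.}
Let $\beta=1/412$. We choose $\tau$ and $\sigma_0$ below, take a power $r_0$ of $4$ with $r_0\ge\max\{1/\tau,1/\sigma_0\}$, and assume $\kappa^2\le\sigma_0$. We prove that
\begin{equation}\label{decay}
\cE(r)\le\sigma(r)^\beta\qquad\text{for all powers $r\ge r_0$ of $4$.}
\end{equation}
By (A.2), $\cE(r)\to0$ as $r\to\infty$, while $\sigma(r)\ge\kappa^2$. So \eqref{decay} holds for all large $r$. Suppose that it holds at $4r,16r,\dots$, where $r\ge r_0$, and put $\delta=\sigma(r)^\beta$.

Let $\Lambda$ be the least power of $4$ with $\Lambda\ge\kappa^{-2}$, and recall that $|\Phi|\le1/\kappa$. If $4r\ge\Lambda$, then $\Theta(4r)\le C/(\kappa r)\le C\kappa$. Otherwise, apply \eqref{linear} at $4r$. Since $\sigma(\mu)\le4/\mu$ for $\mu\le\Lambda$, the induction hypothesis and \eqref{Z} give
\[
\Theta(4r)\le C\sum_{\mu>4r}\mu^{-\beta}+\frac{C}{\kappa\Lambda}\le Cr^{-\beta}+C\kappa .
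\]
In both cases $\Theta(4r)\le C\delta$. Thus \eqref{hyp} holds if $\sigma_0$ is small, and \eqref{onestep} becomes
\[
\cE(r)\le C_1\big(\tau\delta+\delta^{3/2}+\tau^{-3}\delta^2\big),\qquad C_1=C_1(\gamma).
\]
Fix $\tau$ so that $C_1\tau\le\frac12$, and then fix $\sigma_0$ so small that the right side is at most $\delta$. This proves \eqref{decay}.

In particular, \eqref{section} is valid for $r=r_0$. In the original variables, this is \eqref{f1}. Estimate \eqref{f2} follows from $\cE(r_0)\le1$ and the bound $f^{3/2}\le C(1+E)$ for $|s|>1$.
\end{proof}

\section{Nonexistence of Shock-Free Flows past a Three-Dimensional Body}

Let $D\subset\R^3$ be compact.

\medskip
$\mathbf{Problem~1}(M_\infty)$: Find a measurable field $u$ on $\R^3\setminus D$, with $|u|\le q_{\max}$, $\curl u=0$, and $u\to u_\infty$ as $|x|\to\infty$, such that $F(u)$, extended by zero to $D$, is divergence-free in $\R^3$.

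\medskip
The last requirement is the weak form of mass conservation together with the slip condition $\rho u\cdot\nu=0$ on $\partial D$. We impose no entropy condition. Near the body, we use even less than Problem 1 provides. Consider the following conditions on a field $m$:

\medskip
(B.1). $\dv m=0$ in $\mathcal D'(\R^3)$, and $|m|\le1$ a.e.;

\smallskip
(B.2). $m=F(u)$ in $\{|x|\ge\ell\}$, where $\curl u=0$ and $u\to u_\infty$ as $|x|\to\infty$;

\smallskip
(B.3). In $\{|x|\ge\ell\}$, either $u$ is continuous, or $|u|\le1$ a.e.

\medskip\noindent
The exterior of a ball is simply connected, so that $u=\vp_{x}:=\nabla\vp$ there.

We use two standard facts. A Lipschitz solution of $\dv F(\nabla\vp)=0$ is smooth in any open set where $|\nabla\vp|\le\lambda<1$; this follows from difference quotients and the De Giorgi--Nash and Schauder theorems \cite{GT}. Also, a symmetric, uniformly elliptic operator in divergence form with bounded coefficients on $\R^3$ has a fundamental solution comparable to $1/|x|$ \cite{LSW}.

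\begin{lemma}\label{sup}
Let {\rm(B.1)--(B.3)} hold, with $\frac12\le q_\infty<1$. After a constant is added to $\vp$, the function $\phi=\vp-q_\infty x_1$ satisfies $|\phi|\le K\ell$ in $\{|x|\ge\ell\}$, where $K=\pi(q_{\max}+1)$.
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$. There is $R>1$ such that the flow is smooth and uniformly subsonic in $\{|x|\ge R\}$. There each $\partial_k\phi$ solves $\dv(DF(u)\nabla\partial_k\phi)=0$, and it tends to zero at infinity. Comparison with a fundamental solution gives $\nabla\phi=O(1/|x|)$.

Extend $\phi$ to a Lipschitz function on $\R^3$. Let $\mathsf A=DF(u_\infty)$ and $N=\mathsf A\nabla\phi-m+F(u_\infty)$. Then $N$ is bounded and $O(|x|^{-2})$, and $\dv(\mathsf A\nabla\phi)=\dv N$. Since $N\in L^2$, this equation has a solution with gradient in $L^2$. The difference of the two gradients is $\mathsf A$-harmonic and lies in $L^2+L^4$, so it vanishes. Thus $\nabla\phi$ and $m-F(u_\infty)$ belong to $L^2(\R^3)$. After a constant is added, $\phi\in L^6$, and hence $\phi\to0$ at infinity. By density,
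\begin{equation}\label{test}
\int_{\R^3}(m-F(u_\infty))\cdot\nabla\xi=0\qquad\text{whenever }\xi\in L^6,\ \nabla\xi\in L^2 .
\end{equation}

We show that $\sup_{|x|\ge1}|\phi|$ is attained on $\partial\cB_1$, and that $\phi$ vanishes somewhere on $\partial\cB_1$. The lemma then follows from $|\nabla\phi|\le q_{\max}+1$.

Suppose that $u$ is continuous. At an extremum of $\phi$ in $\{|x|>1\}$, we have $u=u_\infty$. So $\phi$ solves the elliptic equation $DF(u):D^2\phi=0$ nearby. By the strong maximum principle and connectedness, a nonconstant $\phi$ attains neither its supremum nor its infimum over $\{|x|\ge1\}$ at an interior point. This gives the first assertion. It also shows that, if $\phi>0$ on $\partial\cB_1$, then $\delta:=\min_{1\le|x|\le R}\phi>0$. In that case, use \eqref{test} with $\xi=\min\{\phi,\delta\}$, extended by $\delta$ to $\cB_1$. The flow is subsonic on $\{\phi<\delta\}$, so \eqref{a3} forces $\xi$ to be constant. This contradicts $\phi\to0$. Likewise, $\phi$ cannot be negative on all of $\partial\cB_1$.

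If instead $|u|\le1$, then \eqref{a3} holds throughout $\{|x|>1\}$. The first assertion follows from \eqref{test} with $\xi=(\pm\phi-\max_{\partial\cB_1}|\phi|)_+$, extended by zero. The second follows as before, with $\delta=\min_{\partial\cB_1}\phi$.
\end{proof}

\begin{theorem}[Confinement of the supersonic region]\label{conf}
Let {\rm(B.1)--(B.3)} hold, with $\frac12\le q_\infty<1$. Then $|u|\le1$ in $\{|x_1|>(4K+2)\ell\}$.
\end{theorem}

\begin{proof}
We may assume that $u$ is continuous and $\ell=1$. The proof has three steps.

\medskip
{\it Step 1. The envelope.}
Let $\lambda_0=\frac{1+q_\infty}2\le\lambda<1$, and define
\[
\vp^\lambda(x)=\max_{|z|\ge1}\big(\vp(z)-\lambda|x-z|\big),\qquad x\in\R^3 .
\]
By Lemma \ref{sup}, the maximum is attained and $\vp^\lambda\le q_\infty x_1+K$. The function $\vp^\lambda$ is $\lambda$-Lipschitz, and $\vp^\lambda\ge\vp$ on $\{|x|\ge1\}$. Set
\[
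O_\lambda=\{\vp^\lambda>K+1\},\qquad P_\lambda=\{x\in O_\lambda:\vp^\lambda(x)>\vp(x)\}.
\]
If $x\in O_\lambda$ and $z$ is a maximizer for $x$, then $x_1>1$ and $z_1>1$. Since $\vp(z')\le\vp(z)+\lambda|z'-z|$ for $z'$ near $z$, we have $|\nabla\vp(z)|\le\lambda$. In particular, $|u|\le\lambda$ on $O_\lambda\setminus P_\lambda$, and $\nabla\vp^\lambda=u$ a.e. on this set. On $P_\lambda$, the function $\vp^\lambda$ grows at the rate $\lambda$ toward a maximizer, so $|\nabla\vp^\lambda|=\lambda$ a.e. there.

Lemma \ref{sup} also gives $|x-z|\le2K/(\lambda_0-q_\infty)$. If $|x|$ is large, then $|u|<\lambda_0$ on the segment from $x$ to $z$, which forces $z=x$. Thus all the sets $P_\lambda$ lie in one bounded set.

\medskip
{\it Step 2. The envelope is a subsolution.}
We claim that
\begin{equation}\label{subsol}
\dv F(\nabla\vp^\lambda)\ge0\qquad\text{in }\mathcal D'(O_\lambda).
\end{equation}
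Fix $x_0\in O_\lambda$, and let $\Gamma$ be its compact set of maximizers. By continuity of $u$, there is $d>0$ such that the closed $3d$-neighborhood of $\Gamma$ lies in the open set $\{|z|>1,\ |u(z)|<1\}$, where $\vp$ is smooth. For $x$ in a small ball about $x_0$, all maximizers lie within $d$ of $\Gamma$. In that ball,
\[
\vp^\lambda(x)=\max\big\{\vp(x+h)-\lambda|h|\,:\,\operatorname{dist}(x_0+h,\Gamma)\le2d\big\}.
\]
This is a maximum of subsonic solutions which are bounded in $C^2$.

The maximum of two Lipschitz subsolutions $v_1,v_2$ with $|\nabla v_i|\le1$ is a subsolution. To see this, take $0\le\eta\in C_c^\infty$ and $\chi=\min\{(v_1-v_2)_+/\delta,1\}$. Test the two inequalities with $\eta\chi$ and $\eta(1-\chi)$, and add. The term containing $\nabla\chi$ is nonnegative, because $F$ is monotone. Drop it, and let $\delta\to0$.

Now take maxima over the first $n$ elements of a countable dense set of $h$. They are subsolutions, they are uniformly semiconvex, and they converge uniformly to $\vp^\lambda$. Their gradients therefore converge a.e., and \eqref{subsol} follows.

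\medskip
{\it Step 3. Comparison of the mass fluxes.}
In $O_\lambda$, the field $F(\nabla\vp^\lambda)-F(u)$ has nonnegative divergence, and it vanishes a.e. outside the bounded set $P_\lambda$. Test it with $(\vp^\lambda-K-1-\delta)_+$, cut off far from $P_\lambda$, and let $\delta\to0$. We obtain
\[
0\ge\int_{P_\lambda}\big(F(\nabla\vp^\lambda)-F(u)\big)\cdot\nabla\vp^\lambda\ge\lambda\int_{P_\lambda}\big(j(\lambda)-j(|u|)\big).
\]
By Step 1, the open set $P=\{|x|>1:\ |u|>1,\ \vp>K+1\}$ is contained in every $P_\lambda$. Since $j\le1$,
\[
\int_P\big(1-j(|u|)\big)\le\int_{P_\lambda}\big(1-j(|u|)\big)\le(1-j(\lambda))|P_\lambda|\longrightarrow0\qquad\text{as }\lambda\to1 .
\]
The integrand is positive on $P$, so $P$ is empty. By Lemma \ref{sup}, $|u|\le1$ wherever $q_\infty x_1>2K+1$. The field $m(-x)$ also satisfies (B.1)--(B.3), with the potential $-\vp(-x)$. This gives the same conclusion upstream.
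\end{proof}

We can now prove the main result.

\begin{theorem}[Sound barrier for potential flow]\label{main}
There is $C=C(\gamma)$ with the following property. Let $0<M_\infty<1$, let $m$ satisfy {\rm(B.1)--(B.3)}, and let $m=0$ a.e. on a measurable set $D\subset\cB_\ell$. Then
\[
A(D)\le C(1-M_\infty)\,\ell^2 .
\]
In particular, let $D\subset\cB_\ell$ be compact with positive volume.
\begin{enumerate}
\item[(i)] $\mathbf{Problem~1}(M_\infty)$ has no solution with continuous velocity if
\[
1-\frac{A(D)}{C\ell^2}<M_\infty<1 .
\]
\item[(ii)] If a solution of $\mathbf{Problem~1}(M_\infty)$ is continuous in $\{|x|\ge L\}$ for some $L\ge\ell$, then
\[
L\ge\Big(\frac{A(D)}{C(1-M_\infty)}\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $A(D)\le\pi\ell^2$, we may assume that $\kappa\le\kappa_0$. Rescale $x$ and $\vp$ so that $\ell=1/(4K+2)$. By Lemma \ref{sup} and Theorem \ref{conf}, conditions (A.1)--(A.3) hold. The integrand in \eqref{f1} is nonnegative and equals $1$ on $D$. Hence $A(D)\le C\kappa=C(4K+2)^2\kappa\ell^2$, which is the assertion in scale-invariant form.

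A solution of Problem 1 satisfies (B.1)--(B.2), because $j\le1$. This gives (i), and (ii) follows on replacing $\ell$ by $L$.
\end{proof}

\begin{remark}
The continuity of $u$ was needed only near points $z$ at which $\pm(\vp(z')-\vp(z))\le\lambda|z'-z|$ for nearby $z'$, with one choice of sign and some $\lambda<1$. No such point has a neighborhood in which $u\cdot e\ge1$ a.e. for a unit vector $e$. So Theorem \ref{main} remains true if every point of $\{|x|\ge\ell\}$ has either a neighborhood of this kind or one in which $u$ is continuous. A shock with supersonic flow on both sides is of this kind, with $e$ the direction of the slower velocity. Such shocks alone therefore cannot overcome the barrier.
\end{remark}

Smooth solutions of \eqref{euler} may contain regions of trapped gas, in which the vorticity is nonzero and $B$ and $S$ vary. These regions count as part of the body.

\begin{theorem}[Sound barrier for the full Euler flow]\label{full}
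Let $D$ be a compact set with smooth boundary, possibly empty, and let $\Omega=\R^3\setminus D$. Let $(\rho,u,p)\in C^2(\overline\Omega)$ solve \eqref{euler}, with $\rho,p>0$ and $u\cdot\nu=0$ on $\partial D$. Assume that, as $|x|\to\infty$, $\curl u\to0$ and the flow tends to a uniform state, with positive density and pressure, directed along $e_1$ with $0<M_\infty<1$. Let $T$ be the interior of the union of the bounded streamlines in $\Omega$. If $D\cup T\subset\cB_\ell$, then
\[
A(D\cup T)\le C(1-M_\infty)\,\ell^2 .
\]
\end{theorem}

\begin{proof}
The flow of $u$ on $\overline\Omega$ is complete and preserves the measure $\rho\,dx$. Let $O$ be the union of the unbounded streamlines. Since $u\to u_\infty$, every point outside some ball belongs to $O$. Hence $O$ is open and invariant, and $\overline O\cap\Omega=\Omega\setminus T$.

The functions $B$ and $S$ are constant along streamlines, so they equal their values at infinity on $O$. The momentum equations then give $u\times\curl u=0$ on $O$. Since $u\ne0$ on $O$, we can write $\curl u=b\rho u$, and taking the divergence gives $u\cdot\nabla b=0$. As $b\to0$ at infinity, $b=0$. By continuity, \eqref{pot} holds on $\overline O$ after normalization of the units.

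Set $m=\rho u$ on $\overline O$ and $m=0$ elsewhere. For $\eta\in C_c^\infty(\R^3)$, the integral $\int_{\overline O}\rho\eta$ is unchanged when $\eta$ is composed with the flow of $u$. Differentiation in the flow parameter gives $\dv m=0$ in $\R^3$. Thus (B.1)--(B.3) hold, and Theorem \ref{main} applies to $D\cup T$.
\end{proof}

\section{Largest Cross-Section for Subsonic-Sonic Flows past a Body}

We now examine how sharp Theorem \ref{main} is. Let $A_*(M_\infty)$ be the supremum of $A(D)$ over the compact sets $D\subset\cB_1$ for which $\mathbf{Problem~1}(M_\infty)$ has a solution with $|u|\le1$. These are the flows produced by the subsonic-sonic limits of \cite{HWW,CHW}.

\begin{theorem}[Exact order for subsonic-sonic flows]\label{sharp}
For $0<M_\infty<1$,
\[
C^{-1}\frac{1-M_\infty}{\log\frac{e}{1-M_\infty}}\le A_*(M_\infty)\le C\,\frac{1-M_\infty}{\log\frac{e}{1-M_\infty}} .
\]
The lower bound is realized by a body with a continuous, uniformly subsonic flow.
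\end{theorem}

\begin{proof}
Step 1 gives the upper bound, and Steps 2--3 give the lower bound.

\medskip
{\it Step 1. The upper bound.}
We may assume that $\kappa\le\kappa_0$. After the rescaling in the proof of Theorem \ref{main}, conditions (A.1)--(A.3) hold and $D\subset\cB_{1/2}$. Now also $\partial_1\phi\le\kappa$ in all of $\{|x|>\frac12\}$.

Let $b=\kappa^{-1/2}$ and $L=\log b$. Take a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Define
\[
\chi(y)=\frac1L\int_{\max\{|y|,1\}}^\infty\zeta\Big(\frac rb\Big)\frac{dr}{r},\qquad
g(x_1)=\int(1-m_1)\chi\,dy .
\]
Then $\chi\ge1$ for $|y|\le1$, $|\nabla\chi|\le1/L$, and $\chi\le L^{-1}\log_+(2b/|y|)$. The distribution $\Delta\chi$ is $-1/L$ times arc length on $\{|y|=1\}$, plus a function bounded by $C\kappa/L$ and supported in $\{b\le|y|\le2b\}$.

Mass conservation, \eqref{a1}, and \eqref{f1} give, for $|x_1|<r_0$,
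\[
g'=-\int m_\perp\cdot\nabla\chi\,dy=h+O(\kappa/L),\qquad h(x_1):=\langle\Delta\chi,\phi(x_1,\cdot)\rangle .
\]
By \eqref{a1}, $|\partial_1\phi|\le\kappa+C(1-m_1)^{1/2}$. So \eqref{f1} yields $\int_{b<|y|<2b}|\partial_1\phi|\,dy\le C$. Together with $\partial_1\phi\le\kappa$ on $\{|y|=1\}$, this gives $h'\ge-C\kappa/L$. Hence $g$ differs from a convex function by at most $C\kappa/L$ on $(-r_0,r_0)$.

By \eqref{f2} and H\"older's inequality,
\[
\int_{r_0/4<|x_1|<r_0}g\,dx_1\le C\kappa^{4/3}\|\chi\|_{L^3(\R^2)}\le C\kappa/L .
\]
Thus $g\le C\kappa/L$ at some point on each side of $[-1,1]$. By convexity, the same bound holds on $[-1,1]$. Hence $A(D)\le C\kappa/L$.

\medskip
{\it Step 2. A linear problem in the half-space.}
Write $x'=(x_1,x_2)$. Let $\mathcal A$ be the space of functions
\[
v(x',z)=\int_{\R^2}e^{ik\cdot x'}\hat v(k,z)\,dk,\qquad z\ge0,
\]
with $\hat v\in L^1(\R^2;C_0[0,\infty))$, normed by $\|v\|=\int\sup_z|\hat v|\,dk$. It is a Banach algebra of continuous functions vanishing at infinity, and $\sup|v|\le\|v\|$.

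Let $\rho_\infty=\rho(q_\infty)$ and $\mathsf A=DF(u_\infty)=\operatorname{diag}(j'(q_\infty),\rho_\infty,\rho_\infty)$. For $N=(N',N_3)\in\mathcal A^3$, consider the problem
\begin{equation}\label{lin}
\int_{z>0}(\mathsf A\nabla\psi+N)\cdot\nabla\eta=0\qquad\text{for all }\eta\in C_c^\infty(\R^3).
\end{equation}
Put $\mu=(k_2^2+j'(q_\infty)k_1^2/\rho_\infty)^{1/2}$, so that $C^{-1}\kappa^{1/2}|k|\le\mu\le|k|$. A solution is given by
\[
\hat\psi(k,z)=\int_0^\infty\big(\mathcal G\,ik\cdot\hat N'-\partial_{z'}\mathcal G\,\hat N_3\big)\,dz',\qquad
\mathcal G=\frac{e^{-\mu|z-z'|}+e^{-\mu(z+z')}}{2\rho_\infty\mu}.
\]
Direct integration gives $\sup_z(|k||\hat\psi|+|\partial_z\hat\psi|)\le C|k|^2\mu^{-2}\sup_z|\hat N|$. Therefore $\mathcal TN:=\nabla\psi$ defines a linear operator on $\mathcal A^3$ of norm at most $C/\kappa$. It maps real fields to real fields.

\medskip
{\it Step 3. Flow past a thin wing.}
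Fix $h_0\in C_c^\infty(\{|x'|<\frac12\})$, with $0\le h_0\le1$ and $h_0=1$ for $|x'|\le\frac14$. For $0<t\le\frac12$, let $h=th_0$ and
\[
D=\{x\,:\,x'\in\operatorname{supp}h_0,\ |x_3|\le h(x')\}.
\]
Then $D\subset\cB_1$ and $A(D)\ge t$.

In $\{x_3>h\}$, we seek $\vp=q_\infty x_1+\psi(x',z)$, where $z=x_3-h(x')$. With $v=\nabla\psi$, the velocity is $u=u_\infty+P$, where $P=v-v_3\nabla h$. In the variables $(x',z)$, the flux becomes $F(u)-(F(u)\cdot\nabla h)e_3$. Mass conservation and the slip condition therefore take the form \eqref{lin}, with $N=\mathcal N(v)-j(q_\infty)\partial_1h\,e_3$ and
\[
\mathcal N(v)=F(u_\infty+P)-F(u_\infty)-\mathsf AP-v_3\mathsf A\nabla h-\big((F(u_\infty+P)-F(u_\infty))\cdot\nabla h\big)e_3 .
\]
The map $F$ is analytic near the closed unit ball, and multiplication by $\partial_ih$ has norm at most $Ct$ on $\mathcal A$. Hence $\mathcal N(0)=0$ and, for $v,\tilde v$ of small norm,
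\[
\|\mathcal N(v)-\mathcal N(\tilde v)\|\le C(\|v\|+\|\tilde v\|+t)\|v-\tilde v\| .
\]

For $N=-j(q_\infty)\partial_1h\,e_3$, problem \eqref{lin} is solved by $\hat\psi_0=-iq_\infty k_1\hat h\,e^{-\mu z}/\mu$. In polar coordinates for $k$,
\[
\|\nabla\psi_0\|\le Ct\int\frac{|k|^2|\hat h_0|}{\mu}\,dk
\le Ct\int_0^{2\pi}\frac{d\alpha}{\sqrt{\kappa+\sin^2\alpha}}\le Ct\log\frac e\kappa .
\]
Choose $\ve=\ve(\gamma)$ small, and then $t=\ve^2\kappa/\log(e/\kappa)$. The map $v\mapsto\nabla\psi_0+\mathcal T\mathcal N(v)$ is then a contraction of the ball $\{\|v\|\le\ve\kappa\}$ of real fields. Its fixed point is a gradient. It gives a continuous flow in $\{x_3\ge h\}$, with $u\to u_\infty$ at infinity and $|u-u_\infty|\le\kappa/2$.

Extend $\vp$ evenly in $x_3$. The slip condition gives $u_3=0$ on the part of $\{x_3=0\}$ outside $D$. So the extension is a solution of $\mathbf{Problem~1}(M_\infty)$, continuous in $\R^3\setminus D$, with $|u|\le1-\kappa/2$. Hence $A_*(M_\infty)\ge t$.
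\end{proof}

\begin{remark}
By Theorem \ref{sharp}, no larger power of $1-M_\infty$ is possible in \eqref{barrier}, and no smaller power of $\ell$ is possible by scaling. We do not know whether shock-free transonic flows can gain the remaining logarithm. The constant obtained here is far too large for numerical use. The existence of entropy solutions with shocks past a general three-dimensional body is not proved here; Theorem \ref{main}(ii) applies to any such solution of Problem 1.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{BGK} F. Bauer, P. Garabedian, and D. Korn, \emph{A Theory of Supercritical Wing Sections, with Computer Programs and Examples}, Springer, 1972.

\bibitem{Be1} L. Bers, Existence and uniqueness of a subsonic flow past a given profile, Comm. Pure Appl. Math. 7 (1954), 441--504.

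\bibitem{Be2} L. Bers, \emph{Mathematical Aspects of Subsonic and Transonic Gas Dynamics}, Wiley, 1958.

\bibitem{Bu} R. Buckmire, On the design of shock-free, transonic, slender bodies of revolution, AIAA Paper 98-2686, 1998.

\bibitem{Ch} G.-Q. Chen, Morawetz's contributions to the mathematical theory of transonic flows, shock waves, and partial differential equations of mixed type, arXiv:2310.07097.

\bibitem{CDSW} G.-Q. Chen, C. M. Dafermos, M. Slemrod, and D. Wang, On two-dimensional sonic-subsonic flow, Comm. Math. Phys. 271 (2007), 635--647.

\bibitem{CHW} G.-Q. Chen, F.-M. Huang, and T.-Y. Wang, Subsonic-sonic limit of approximate solutions to multidimensional steady Euler equations, Arch. Ration. Mech. Anal. 219 (2016), 719--740.

\bibitem{CSW} G.-Q. Chen, M. Slemrod, and D. Wang, Vanishing viscosity method for transonic flow, Arch. Ration. Mech. Anal. 189 (2008), 159--188.

\bibitem{CC} J. D. Cole and L. P. Cook, \emph{Transonic Aerodynamics}, North-Holland, 1986.

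\bibitem{DO} G.-C. Dong and B. Ou, Subsonic flows around a body in space, Comm. Partial Differential Equations 18 (1993), 355--379.

\bibitem{FG} R. Finn and D. Gilbarg, Three-dimensional subsonic flows, and asymptotic estimates for elliptic partial differential equations, Acta Math. 98 (1957), 265--296.

\bibitem{GS} D. Gilbarg and M. Shiffman, On bodies achieving extreme values of the critical Mach number, I, J. Rational Mech. Anal. 3 (1954), 209--230.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HWW} F.-M. Huang, T.-Y. Wang, and Y. Wang, On multi-dimensional sonic-subsonic flow, Acta Math. Sci. Ser. B 31 (2011), 2131--2140.

\bibitem{Je} R. Jensen, The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations, Arch. Ration. Mech. Anal. 101 (1988), 1--27.

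\bibitem{LSW} W. Littman, G. Stampacchia, and H. F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 43--77.

\bibitem{Mo1} C. S. Morawetz, On the non-existence of continuous transonic flows past profiles, I--III, Comm. Pure Appl. Math. 9 (1956), 45--68; 10 (1957), 107--131; 11 (1958), 129--144.

\bibitem{Mo2} C. S. Morawetz, On a weak solution for a transonic flow problem, Comm. Pure Appl. Math. 38 (1985), 797--817.

\bibitem{NT} A. A. Nikolskii and G. I. Taganov, Gas motion in a local supersonic region and conditions of potential-flow breakdown, Prikl. Mat. Mekh. 10 (1946), 481--502.

\bibitem{Sh} M. Shiffman, On the existence of subsonic flows of a compressible fluid, J. Rational Mech. Anal. 1 (1952), 605--652.

\bibitem{SYFS} H. Sobieczky, N. J. Yu, K.-Y. Fung, and A. R. Seebass, New method for designing shock-free transonic configurations, AIAA J. 17 (1979), 722--729.

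\bibitem{WX} C. Wang and Z. Xin, On sonic curves of smooth subsonic-sonic and transonic flows, SIAM J. Math. Anal. 48 (2016), 2414--2453.

\end{thebibliography}

\end{document}
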